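# Noninvasive Stabilization of Generic Periodic Orbits by Delayed Feedback with Constant Gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-delayed feedback stabilizes a periodic orbit without a reference signal, using an input that vanishes on the orbit. The known general stabilizability results need gains that vary with the phase of the orbit. This paper treats constant gains and finitely many delays. A washout filter followed by generalized hold waveforms transforms the problem into a discrete-time one. We prove that it is solvable if and only if there is no offending fixed multiplier and a sign condition holds on the real axis. Consequently, a generic periodic orbit of an autonomous system can be stabilized from one input and one output, with constant gains and any prescribed decay rate, however unstable it is. For a generic orbit of a periodically forced system the same holds if and only if the classical odd-number condition is met.

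## 1 Introduction

Noninvasive stabilization asks for a feedback that makes an unstable periodic orbit attracting, vanishes on the orbit, and does not use the orbit as a reference. The standard method is due to Pyragas [1]. It feeds back the difference $y(t)-y(t-T)$, where $T$ is the period, through a constant gain. It is attractive in experiments because it needs neither a stored waveform nor a clock locked to the orbit.

Which orbits can be stabilized in this way has been debated since the 1990s. In forced systems, an odd number of real Floquet multipliers larger than one rules out stabilization [2]. Strong instability also limits the basic scheme [3]. For autonomous systems the odd-number limitation is false [4], although other necessary conditions hold [5,6].

The positive results are of two kinds. Those of the first kind keep constant coefficients and use further delays, filters or suitable gain matrices [7–11]. They treat special classes of orbits, such as those near a Hopf bifurcation, or give conditions to be verified case by case. Those of the second kind let the gain vary along the orbit [12–14]. The closest to this paper is due to Sieber [12], who proved that extended delayed feedback stabilizes every autonomous orbit satisfying a condition slightly stronger than controllability. That design measures the whole state, has infinite memory, and uses a phase-dependent gain. To our knowledge, it has remained open whether constant gains can succeed for generic orbits, or whether they face further limitations.

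We answer this question with a design that resembles that of Wang, Marconi and Kellett [15] in sampled-data output regulation. They remove the unknown steady state of a measurement with a washout filter, shape the input within each period with a generalized hold, and complete the design in discrete time. Here the Pyragas difference is the washout filter. Since no clock is allowed, the controller acts like a hold triggered at every instant. The resulting discrete-time problem is nonlinear in the hold waveform, but affine along suitable exponential waveforms. This yields three results:

- a necessary and sufficient condition for stabilizability, for any number of inputs and outputs (Theorem 1);
- an explicit non-resonance condition under which autonomous orbits face no limitation, and forced orbits face only the odd-number one (Theorem 2);
- the genericity of this condition with one input and one output (Theorem 3).

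The proofs borrow lifting [16], harmonic transfer functions [17], interpolation by units from strong stabilization [18], and Gromov's method of gluing holomorphic sections by sprays [19,20]. The version of the last method needed here, which is infinite-dimensional and respects complex conjugation, is proved in full.

Section 2 states the problem. Section 3 describes the design with a clock, and Section 4 removes the clock. Section 5 treats scalar inputs and outputs, Section 6 gives an example, and Section 7 concludes. Technical proofs are in the appendices.

## 2 Problem Statement

Consider the plant
$$\dot x=f(t,x,u),\qquad y=h(t,x),\tag{1}$$
with $x\in\mathbb R^n$, $u\in\mathbb R^m$, $y\in\mathbb R^p$, where $f,h$ are smooth and $T$-periodic in $t$. Let $x^*$ be a $T$-periodic solution for $u=0$, and set $\omega=2\pi/T$. An index $\iota$ distinguishes two cases.

- In the *forced case*, $\iota=0$, the solution $x^*$ is to be made exponentially stable.
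- In the *autonomous case*, $\iota=1$, the maps $f,h$ do not depend on $t$, the minimal period of $x^*$ is $T$, and orbital stability is sought.

The controller is
$$u(t)=\sum_{i=1}^{n_c}K_i\,\big[y(t-\tau_i)-y(t-\tau_i-T)\big],\tag{2}$$
with constant gains $K_i\in\mathbb R^{m\times p}$ and constant delays $\tau_i\ge0$. It vanishes on every $T$-periodic solution.

Keeping the letters $u,y$ for the variations, write the linearization along $x^*$ as
$$\dot\xi=A(t)\xi+B(t)u,\qquad y=C(t)\xi.\tag{3}$$
Let $\Phi$ be its fundamental matrix with $\Phi(0)=I$, and put
$$M=\Phi(T),\qquad d(z)=\det(I-zM),\qquad d_\iota(z)=d(z)/(1-z)^\iota .$$
In the autonomous case $M\dot x^*(0)=\dot x^*(0)$, so $d_\iota$ is a polynomial in both cases.

Given $R\ge1$, we call a controller *$R$-stabilizing* if all Floquet multipliers of its closed loop with (3) have modulus less than $1/R$. In the autonomous case the multiplier $1$ is excepted, and must be algebraically simple. By the principle of linearized stability for retarded equations [21], such a controller makes $x^*$ locally exponentially stable for (1), orbitally so in the autonomous case. The number $R$ prescribes the decay rate.

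The explicit results use the following coefficients, for $m=p=1$. Let $e^{-sT}=e^{-s'T}=z$ and $d(z)\ne0$. For the input $u=e^{st}$, system (3) has a unique solution with $\xi(t-T)=z\xi(t)$. With $y$ its output, set
$$N(s',s)=\frac{d(z)}{T}\int_0^Te^{-s't}y(t)\,dt .$$
Thus $N$ is the numerator of an entry of the harmonic transfer function. Formula (5) below extends it continuously to the zeros of $d$.

**Assumption 1.** We have $m=p=1$, and the following hold.

(i) For every non-real eigenvalue $\mu$ of $M$ with $|\mu|\ge1/R$, there is $s$ with $e^{sT}=\mu$ and $N(s,s)\neq0$.

(ii) There are $\nu_+\in\{\omega,2\omega,\dots\}$ and $\nu_-\in\{\omega/2,3\omega/2,\dots\}$ such that
$$N(\sigma+i\nu_\pm,\ \sigma-i\nu_\pm)\ne0$$
for every real $\sigma$ for which $z=\pm e^{-\sigma T}$ satisfies $|z|\le R$ and $d_\iota(z)\le0$.

**Remark 1.** Item (ii) asks a complex function of one real variable not to vanish, which is why it is generic. Assumption 1 is not used in Theorem 1. Hyperbolicity of the orbit is not assumed anywhere.

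## 3 A Clock-based Approach

We first describe what the scheme of [15] gives when a clock is available. Let $\xi_j=\xi(jT)$, and let $u_j,y_j$ be the restrictions of $u(jT+\cdot)$ and $y(jT+\cdot)$ to $[0,T]$, regarded as elements of $L^2$. Then (3) becomes
$$\xi_{j+1}=M\xi_j+\mathcal Bu_j,\qquad y_j=\mathcal C\xi_j+\mathcal Vu_j,\tag{4}$$
where
$$\mathcal Bu=M\int_0^T\Phi^{-1}Bu\,dr,\qquad (\mathcal C\xi)(t)=C(t)\Phi(t)\xi,\qquad(\mathcal Vu)(t)=C(t)\Phi(t)\int_0^t\Phi^{-1}Bu\,dr .$$
The Volterra operator $\mathcal V$ is Hilbert–Schmidt. With $z$ standing for a delay of one period, the transfer function of (4) is $\mathcal P(z)=\mathcal V+z\,\mathcal C(I-zM)^{-1}\mathcal B$. In particular,
$$N(s',s)=\frac1T\int_0^Te^{-s't}\Big[\big(d(z)\mathcal V+z\,\mathcal C\operatorname{adj}(I-zM)\mathcal B\big)e^{s\,\cdot}\Big](t)\,dt.\tag{5}$$

With a clock, one can pass the washed-out records $y_j-y_{j-1}$ to a discrete-time stabilizer, whose output selects the next input waveform through a generalized hold. Designing this stabilizer is a standard time-invariant problem for (4).

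In continuous time, however, the resulting controller is periodically time-varying. In the autonomous case it must also be locked to the phase of the orbit. The controller (2) commutes with all time shifts, so its lifted form is strongly constrained. We now build this constraint into the hold.

## 4 Constant-Gain Design Using Generalized Hold Waveforms

### 4.1 Problem Transformation

Enlarge (2) temporarily to
$$u(t)=\int k(d\tau)\,\big[y(t-\tau)-y(t-\tau-T)\big],\tag{6}$$
where $k$ is a real $m\times p$ matrix of finite measures with compact support in $[0,\infty)$.

Extend $y\in L^2$ to $(-\infty,T]$ by the rule $y(t-T)=zy(t)$, and let $\mathcal K_k(z)y$ be the restriction of $k*y$ to $[0,T]$. The operator $\mathcal K_k(z)$ is polynomial in $z$. On $\mathbb C^n\oplus L^2$ define
$$\mathcal L_k(z)=\begin{bmatrix}I-zM&-z\mathcal B\\-(1-z)\mathcal K_k(z)\mathcal C&\ I-(1-z)\mathcal K_k(z)\mathcal V\end{bmatrix},\qquad \chi_k(z)={\det}_2\,\mathcal L_k(z).$$

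Here $\det_2$ is the regularized determinant. We use the following facts from [22]. The function $X\mapsto\det_2(I+X)$ is entire on the Hilbert–Schmidt class, is bounded on bounded sets, and vanishes exactly when $I+X$ is not invertible. For trace-class $X$ it equals $\det(I+X)e^{-\operatorname{tr}X}$. The Fredholm determinant $\det(I+X)$ is entire on the trace class and affine along rank-one directions.

**Lemma 1.**

(i) We have $\chi_k(0)\ne0$. For $z\neq0$, the number $1/z$ is a multiplier of (3), (6) if and only if $\chi_k(z)=0$. It is algebraically simple if and only if this zero is simple.

(ii) Let $k_l\to k$ weakly, with uniformly bounded supports and total variations. If $k$ is $R$-stabilizing, then so is $k_l$ for all large $l$.

The proof is in Appendix A. Point masses can be mollified, and densities can be approximated by finite sums of point masses. By (ii), an $R$-stabilizing controller (2) therefore exists if and only if there is one of the form (6) with an $L^2$ density $k$.

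Let $H=L^2([0,T];\mathbb C^{m\times p})$, and let $H_{\mathbb R}$ be its real subspace. Cut the density into the *hold waveforms* $k(jT+\cdot)\in H_{\mathbb R}$. Each value of the washed-out measurement starts the $j$th waveform $j$ periods later. Collect the waveforms in the polynomial
$$\kappa(z)=\sum_{j\ge0}k(jT+\cdot)\,z^j .$$
Every polynomial with coefficients in $H_{\mathbb R}$ arises in this way. We call such polynomials *real*. We have $\mathcal K_k(z)=\mathcal K(z,\kappa(z))$, where for $\kappa\in H$
$$\big(\mathcal K(z,\kappa)y\big)(t)=\int_0^t\kappa(t-r)y(r)\,dr+z\int_t^T\kappa(t-r+T)y(r)\,dr .$$

This operator is Hilbert–Schmidt, so $\mathcal K\mathcal V$ is of trace class. Define
$$D(z,\kappa)=\det\begin{bmatrix}I-zM&-z\mathcal B\\-\mathcal K(z,\kappa)\mathcal C&\ I-\mathcal K(z,\kappa)\mathcal V\end{bmatrix},\qquad F(z,\kappa)=\frac{D(z,(1-z)\kappa)}{(1-z)^\iota}.\tag{7}$$
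The function $F$ is holomorphic on $\mathbb C\times H$, because $D(1,0)=d(1)=0$ when $\iota=1$. It satisfies
$$F(\bar z,\bar\kappa)=\overline{F(z,\kappa)},\qquad F(z,0)=d_\iota(z),\qquad F(0,\kappa)=1.$$
The last identity holds because the Volterra operator $\mathcal K(0,\kappa)\mathcal V$ has no nonzero eigenvalue. By Lemma 1, the stabilization problem is equivalent to the following one.

> **(P)** Find a real polynomial $\kappa$ such that $F(z,\kappa(z))\ne0$ for $|z|\le R$.

**Theorem 1.** An $R$-stabilizing controller (2) exists if and only if

(a) for every non-real $z$ with $|z|\le R$, the function $F(z,\cdot)$ is not identically zero;

(b) there is a continuous map $\kappa_0:[-R,R]\to H_{\mathbb R}$ with $F(z,\kappa_0(z))>0$ for all $z\in[-R,R]$.

Condition (a) concerns only the finitely many zeros of $d$. It excludes multipliers that no controller can move, analogous to the fixed modes of [23]. Condition (b) is a sign condition. At $z=1$, in the forced case, it requires $\det(I-M)>0$, which is the odd-number condition of [2]. The theorem says that the analyticity of $\kappa$, which expresses causality, creates no further obstruction.

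### 4.2 About the Design of the Waveforms

Let $e^{-sT}=z$, and let $E_0$ be an $m\times p$ matrix. For the exponential waveform $e^{s\theta}E_0$, the two integrals defining $\mathcal K$ merge:
$$\big(\mathcal K(z,e^{s\,\cdot}E_0)y\big)(t)=e^{st}E_0\int_0^Te^{-sr}y(r)\,dr.\tag{8}$$
If $E_0$ has rank one, so does this operator. Hence $F(z,\cdot)$ is affine in the direction $e^{s\,\cdot}E_0$.

On the open upper half-plane $\mathbb H$, set $s(z)=-T^{-1}\operatorname{Log}z$. Enumerate as $(\varphi_j)_{j\ge1}$ the orthonormal basis of $H$ formed by the products of the functions $T^{-1/2}e^{il\omega\theta}$, $l\in\mathbb Z$, with the matrix units. Then
$$J(z)w=e^{s(z)\theta}\sum_jw_j\varphi_j(\theta)$$
defines a holomorphic family of isomorphisms $\ell^2\to H$. By (8),
$$G(z,w):=F(z,J(z)w)\ \text{ is affine in each coordinate } w_j.\tag{9}$$

These coordinates are not single-valued around $z=0$, so they cannot be used on the whole disc. We solve (P) separately near the real axis and away from it, and then glue the solutions. This takes two lemmas, proved in Appendices B and C.

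**Lemma 2.** Let $X\subset Y$ be nonempty compact convex subsets of $\mathbb H$, and suppose that $F(z,\cdot)\not\equiv0$ for every $z\in Y$. Let $\kappa_0$ be a polynomial with $F(z,\kappa_0(z))\ne0$ on $X$. For every $\varepsilon>0$ there is $\kappa_1$, holomorphic near $Y$, with $\|\kappa_1-\kappa_0\|<\varepsilon$ on $X$ and $F(z,\kappa_1(z))\ne0$ on $Y$.

**Lemma 3.** Let $U=\{(z,\kappa)\in\mathbb H\times H:F(z,\kappa)\ne0\}$. There is a holomorphic map $E:U\times H\to H$ such that $E(z,\kappa,0)=0$, $\partial_\beta E(z,\kappa,0)=0$, and
$$F\big(z,\kappa+\beta+E(z,\kappa,\beta)\big)\ne0\qquad\text{for all }(z,\kappa)\in U,\ \beta\in H .$$

Lemma 2 gives no bound on $\kappa_1$ outside $X$, so even a small additive correction could create zeros. Lemma 3 supplies corrections that never do.

*Proof of Theorem 1.* If $\kappa$ solves (P), then (a) holds. The function $F(z,\kappa(z))$ is real and nonzero on $[-R,R]$ and equals $1$ at $z=0$, so (b) holds too. We prove the converse in three steps.

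*Step 1: local solutions.* By the Weierstrass theorem, we may take $\kappa_0$ in (b) to be a real polynomial. The set of $z$ with $F(z,\cdot)\not\equiv0$ is open, and it contains $\{|z|\le R\}$ by (a) and (b). For $R'>R$ and $\delta>0$ put
$$\Omega_0=\{|z|<R',\ |\operatorname{Im}z|<2\delta\},\qquad\Omega_1=\{|z|<R',\ \operatorname{Im}z>\delta\},\qquad\Omega=\Omega_0\cap\Omega_1 .$$
Fix $R'-R$ and $\delta$ so small that $F(z,\kappa_0(z))\ne0$ on the closure of $\Omega_0$, and $F(z,\cdot)\not\equiv0$ for $|z|\le R'$. For $\varepsilon>0$, let $\kappa_1$ be given by Lemma 2, with $X$ and $Y$ the closures of $\Omega$ and $\Omega_1$.

*Step 2: a bounded splitting.* Let $\phi:\Omega\to H$ be bounded and holomorphic. Extend it to the mirror image of $\Omega$ by $\phi(\bar z)=\overline{\phi(z)}$, and by zero elsewhere. Let $\vartheta$ be a smooth real function of $|\operatorname{Im}z|$, equal to $0$ for $|\operatorname{Im}z|\le4\delta/3$ and to $1$ for $|\operatorname{Im}z|\ge5\delta/3$. Set
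$$(Q\phi)(z)=\frac1\pi\iint\frac{\phi(\zeta)\,\bar\partial\vartheta(\zeta)}{z-\zeta}\,d\operatorname{Re}\zeta\,d\operatorname{Im}\zeta ,$$
$$P_0\phi=\vartheta\phi-Q\phi\ \text{ on }\Omega_0,\qquad P_1\phi=(\vartheta-1)\phi-Q\phi\ \text{ on }\Omega_1 .$$
Since $\bar\partial Q\phi=\phi\,\bar\partial\vartheta$, both functions are holomorphic. Moreover, $P_0\phi-P_1\phi=\phi$ on $\Omega$, and $(P_0\phi)(\bar z)=\overline{(P_0\phi)(z)}$. The maps $P_0,P_1$ are real-linear and bounded in the supremum norm, by a constant $c_0$ that depends only on $R'$ and $\vartheta$.

*Step 3: gluing.* The graph of $\kappa_0$ over the closure of $\Omega$ is a compact subset of $U$. By Lemma 3 and the Cauchy estimates, there are therefore $r,L>0$, independent of $\varepsilon$, such that
$$(z,\kappa)\in U\quad\text{and}\quad\|\partial_\beta E(z,\kappa,\beta)\|\le L\|\beta\|$$
whenever $z\in\Omega$, $\|\kappa-\kappa_0(z)\|<r$ and $\|\beta\|<r$.

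On the ball $\|\phi\|_\infty\le2\varepsilon$ of holomorphic maps $\Omega\to H$, consider
$$\phi\ \longmapsto\ \kappa_1-\kappa_0+E(\cdot,\kappa_1,P_1\phi).$$
For small $\varepsilon$, its values have norm at most $\varepsilon+4Lc_0^2\varepsilon^2\le2\varepsilon$, and its Lipschitz constant is at most $2Lc_0^2\varepsilon<1$. It has a fixed point $\phi$, which satisfies
$$\kappa_0+P_0\phi=\kappa_1+P_1\phi+E(\cdot,\kappa_1,P_1\phi)\quad\text{on }\Omega .$$

Define $\kappa$ by the left side on $\Omega_0$, by the right side on $\Omega_1$, and by reflection on the mirror image of $\Omega_1$. Then $\kappa$ is holomorphic on $\{|z|<R'\}$, and $\kappa(\bar z)=\overline{\kappa(z)}$.

We have $F(z,\kappa(z))\ne0$ on $\Omega_0$ for small $\varepsilon$, by compactness. The same holds on $\Omega_1$ by Lemma 3, and on its mirror image by symmetry. The Taylor polynomials of $\kappa$ are real and converge uniformly on $\{|z|\le R\}$, so one of them solves (P). ∎

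**Remark 2.** The delays $\tau_i$ can be replaced by a stable finite-dimensional filter driven by $y(t)-y(t-T)$, so that only one delay line remains. Choose $R<e^{\alpha T}<e^{\alpha'T}$. By completeness of the Laguerre functions, the density $k$ is a limit, in the norm $\|e^{\alpha t}\cdot\|_{L^2}$, of matrix polynomials times $e^{-\alpha't}$. These are impulse responses of filters with all poles at $-\alpha'$. Their series $\kappa(z)$ converge to that of $k$ uniformly near $\{|z|\le R\}$. For $|z|<e^{\alpha T}$, the filter state along a generalized Floquet solution with multiplier $1/z$ is given by the convolution integral. The proof of Lemma 1(i) thus applies in that disc.

## 5 Plants with One Input and One Output

We now verify (a) and (b), using one pair of conjugate exponential waveforms on each real half-axis.

**Theorem 2.** Suppose Assumption 1 holds. In the autonomous case an $R$-stabilizing controller (2) exists. In the forced case one exists if and only if $\det(I-M)>0$.

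*Proof.* In the forced case $F(1,\cdot)\equiv\det(I-M)$, so (b) gives necessity. In that case assume from now on that $d(1)>0$.

For $d(z)\ne0$, a Schur complement gives $D=d\cdot\det(I-\mathcal K\mathcal P)$. By (8) and continuity,
$$D(z,ce^{s\,\cdot}/T)=d(z)-cN(s,s),\qquad c\in\mathbb C,\quad e^{-sT}=z .$$
At a non-real zero of $d$, condition (a) therefore follows from Assumption 1(i). At other non-real points, $F(z,0)\neq0$.

For (b), let $z=\pm e^{-\sigma T}$ with $|z|\le R$, and put
$$s=\sigma+i\nu_\pm,\qquad N_0=N(s,s),\qquad N_1=N(s,\bar s).$$
Consider the real waveform $\kappa_c=(ce^{s\,\cdot}+\bar ce^{\bar s\,\cdot})/T$. Since $D$ is affine in each of the two coefficients,
$$D(z,\kappa_c)=d(z)-2\operatorname{Re}(cN_0)+\alpha|c|^2,$$
with $\alpha$ real and continuous in $z$. For $d=d(z)\ne0$, formula (8) reduces $\det(I-\mathcal K\mathcal P)$ to a $2\times2$ determinant:
$$D(z,\kappa_c)=d\,\big(|1-cN_0/d|^2-|cN_1/d|^2\big).$$
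Hence $d\alpha=|N_0|^2-|N_1|^2$, and by continuity this also holds at the zeros of $d$. It follows that
$$F(z,\kappa_c)=F_0-2\operatorname{Re}(cF_1)+F_2|c|^2,$$
where $F_0=d_\iota(z)$, $F_1=(1-z)^{1-\iota}N_0$, $F_2=(1-z)^{2-\iota}\alpha$, and
$$|F_1|^2-F_0F_2=(1-z)^{2-2\iota}|N_1|^2.\tag{10}$$

Let $W_z=\{c\in\mathbb C:F(z,\kappa_c)>0\}$. If (10) is positive, $W_z$ is a disc, a half-plane or the exterior of a disc. If (10) vanishes, then $N_1=0$, or else $z=1$ and $\iota=0$. In both cases $F_0>0$, by Assumption 1(ii) or by $d(1)>0$. Then $F=|F_0-cF_1|^2/F_0$, and $W_z$ is the plane with at most one point removed. So $W_z$ is always nonempty and path-connected.

Choose $c(z)=0$ on a small interval $[-z_1,z_1]$ on which $d_\iota>0$. The set $\{(z,c):c\in W_z\}$ is relatively open. By compactness, $[z_1,R]$ and $[-R,-z_1]$ can be cut into finitely many closed intervals, on each of which some constant $c$ belongs to $W_z$.

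At each junction, join the two constants by a path in $W_z$. This compact path also lies in $W_{z'}$ for all nearby $z'$, so it can be traversed on a short interval around the junction. We obtain a continuous choice $c(z)\in W_z$, and $\kappa_0(z)=\kappa_{c(z)}$ satisfies (b). Theorem 1 completes the proof. ∎

Call a smooth $T$-periodic pair $(B,C)$ *admissible* if, in the autonomous case, $\int_0^TC\dot x^*dt=0$. This constraint is forced by $C=dh(x^*)$. In the forced case every pair is admissible. Admissible pairs carry the $C^\infty$ topology.

**Theorem 3.** Let $m=p=1$, and let every eigenvalue of $M$ be geometrically simple. For each $R\ge1$, Assumption 1 holds on an open dense set of admissible pairs. Hence it holds for all $R$ on a residual set. Every small admissible change of $(B,C)$ is produced by small changes of $h$ and of the input vector field, with $f(t,x,0)$ unchanged.

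The proof is in Appendix D. The hypothesis on $M$ holds whenever the multipliers are distinct. Theorems 2 and 3 together give the generic statements in the abstract.

**Remark 3.** Controllability and observability cannot replace Assumption 1. Regard the time-invariant plant $(s-2)/((s-1)(s-3))$ as forced. Then $\det(I-M)>0$. Let $\hat K(s)$ be the transfer function of any controller (2). The function $(s-1)(s-3)-(s-2)\hat K(s)$ equals $-1$ at $s=2$ and tends to $+\infty$ as $s\to+\infty$. So the closed loop is unstable. This is the parity obstruction of [18], and by Theorem 3 an arbitrarily small periodic modulation of $B$ and $C$ removes it.

**Remark 4.** The proofs remain valid with the washout factor $1-z$ replaced by $1$ and with $\iota=0$. The right side of (10) is then $|N_1|^2$, and no condition on $\det(I-M)$ appears. With Remark 2, this shows that a generic linear periodic plant with one input and one output can be stabilized, at any rate, by a stable finite-dimensional time-invariant controller.

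## 6 An Example

Consider the normal form of a subcritical Hopf bifurcation, which is the model of [4], scaled as
$$\dot x=\big(i\omega+a(|x|^2-1)\big)x+u,\qquad y=\operatorname{Re}x .$$
Here $x\in\mathbb C\cong\mathbb R^2$, $\omega>0$, and $a\in\mathbb C$ with $\lambda:=2\operatorname{Re}a>0$. The design in [4] measures and actuates both components of $x$. Here $u$ and $y$ are real scalars.

The orbit $x^*=e^{i\omega t}$ has multipliers $1$ and $e^{\lambda T}$, so it is of odd-number type. Write $x=e^{i\omega t}(1+\zeta)$, linearize, and treat $\eta=\bar\zeta$ as an independent variable. This gives
$$\dot\zeta=a(\zeta+\eta)+e^{-i\omega t}u,\qquad\dot\eta=\bar a(\zeta+\eta)+e^{i\omega t}u,\qquad y=\tfrac12\big(e^{i\omega t}\zeta+e^{-i\omega t}\eta\big).$$

For $u=e^{(\sigma-i\omega)t}$, the term $e^{(\sigma+i\omega)t}$ of the output comes only from the term $\zeta_0e^{\sigma t}$ of $\zeta$. Its coefficient solves
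$$(\sigma-a)\zeta_0-a\eta_0=0,\qquad-\bar a\zeta_0+(\sigma-\bar a)\eta_0=1,$$
so $\zeta_0=a/(\sigma(\sigma-\lambda))$. Therefore
$$N(\sigma+i\omega,\sigma-i\omega)=\frac a2\cdot\frac{1-e^{-\sigma T}}{\sigma}\cdot\frac{1-e^{-(\sigma-\lambda)T}}{\sigma-\lambda}.$$

This is nonzero for every real $\sigma$, including the removable singularities. There is no non-real multiplier, and $d_1(z)=1-ze^{\lambda T}$ is positive for $z<0$. Assumption 1 thus holds for every $R$. By Theorem 2, the orbit is stabilized at any rate by a scalar controller (2). This holds for arbitrarily large $\lambda T$ and for every shear $\operatorname{Im}a$, including zero.

## 7 Conclusion

We have characterized the periodic orbits that can be stabilized by delayed feedback with constant gains and finitely many delays. After a washout filter and generalized hold waveforms are introduced, the only obstructions are fixed multipliers and a sign condition on the real axis. Generically, these leave no limitation for autonomous systems and only the odd-number limitation for forced ones.

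The design uses the period and the linearization along the orbit. It gives no bound on the number of delays or on the size of the gains, and it makes no claim for the original scheme with a single gain.

## Appendix A. Proof of Lemma 1

(i) If $\mathcal L_k(0)(\xi_0,u_0)=0$, then $\xi_0=0$, and $u_0$ is the input on $[0,T]$ of the closed-loop solution with zero history. Hence $u_0=0$. As $\mathcal L_k(0)$ is a compact perturbation of the identity, it is invertible.

Let $S$ be the backward shift on sequences. By (4), closed-loop solutions on $\mathbb R$ correspond to two-sided sequences $X_j=(\xi_j,u_j)$ with $\mathcal L_k(S)X=0$. The monodromy operator $\mathcal U$ of the delay equation is invertible on its finite-dimensional generalized eigenspace at $1/z$. So $\ker(I-z\,\mathcal U)^l$ corresponds to the solutions on $\mathbb R$ annihilated by $(S-z)^l$.

For $l=1$, these are the sequences $X_j=z^{-j}V$ with $\mathcal L_k(z)V=0$. For $l=2$, they are the sequences $X_j=z^{-j}V'-jz^{-j-1}V$ with
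$$\mathcal L_k(z)V=0,\qquad\mathcal L_k(z)V'+\mathcal L_k'(z)V=0 .$$
Thus $1/z$ is a multiplier exactly when $\mathcal L_k(z)$ is singular. It is algebraically simple exactly when the kernel is spanned by one vector $V$ and $\mathcal L_k'(z)V\notin\operatorname{ran}\mathcal L_k(z)$.

This is also the condition for a simple zero of $\chi_k$, since the order of that zero is the total length of a canonical system of Jordan chains [24]. To reduce this fact to matrices, choose $Q_0$ of finite rank with $\mathcal L_k(z)+Q_0$ invertible, and factor locally
$$\mathcal L_k=(\mathcal L_k+Q_0)\big(I-(\mathcal L_k+Q_0)^{-1}Q_0\big).$$

(ii) Translation is continuous in $L^2$, so $\mathcal K_{k_l}(z)\to\mathcal K_k(z)$ strongly, with bounds that are locally uniform in $z$. The products with $\mathcal C$ and $\mathcal V$ therefore converge in Hilbert–Schmidt norm. By Vitali's theorem, $\chi_{k_l}\to\chi_k$ locally uniformly.

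In the autonomous case all these functions vanish at $z=1$, because $\mathcal L_{k_l}(1)$ annihilates $(\dot x^*(0),0)$. Hence $\chi_{k_l}/(1-z)^\iota\to\chi_k/(1-z)^\iota$ locally uniformly in both cases. By (i), a controller is $R$-stabilizing exactly when this quotient has no zero in $\{|z|\le R\}$. That property passes from $k$ to $k_l$ for large $l$. ∎

## Appendix B. Proof of Lemma 2

We use Runge's theorem with interpolation in the following form. Let a function be holomorphic near the union of $X$ and a finite set. Then it is a uniform limit, on a neighbourhood of $X$, of polynomials that agree with it to any prescribed finite order on the finite set.

**Lemma 4.** Let $Z\subset Y\setminus X$ be finite. Let $\Delta$ and $a$ be scalar functions holomorphic near $Y$, with $\Delta\ne0$ on $Y\setminus Z$. Given numbers $q_\zeta$ for $\zeta\in Z$ and $\varepsilon'>0$, there is $q$ holomorphic near $Y$ such that $|q|<\varepsilon'$ on $X$, $q(\zeta)=q_\zeta$ on $Z$, and $\Delta+aq\ne0$ on $Y\setminus Z$.

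*Proof.* Choose a polynomial $q_0$ with $q_0(\zeta)=q_\zeta$, so small on $X$ that $|q_0|<\varepsilon'/2$ and $\Delta+aq_0\ne0$ there. If $a\equiv0$, take $q=q_0$.

Otherwise the set $Z_a$ of zeros of $a$ in $Y$ is finite. Write $\Delta+aq_0=\pi_0\Delta_0$, where the polynomial $\pi_0$ carries exactly the zeros lying in $Y\setminus Z$, with their multiplicities. On $Z_a\setminus Z$ we have $\Delta+aq_0=\Delta\ne0$. So $\pi_0$ has no zero in $X\cup Z_a\cup Z$, and it has a holomorphic logarithm near this set.

Let polynomials $g_l$ converge to this logarithm near $X$. Choose them so that, at each point of $Z_a\cup Z$, the difference vanishes to higher order than $a$. Then $(e^{g_l}-\pi_0)/a$ is holomorphic near $Y$ and vanishes on $Z$. By the maximum principle, applied around the zeros of $a$, it tends to zero uniformly on $X$. For large $l$, the function
$$q=q_0+\Delta_0\,(e^{g_l}-\pi_0)/a$$
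has the required properties, since $\Delta+aq=\Delta_0e^{g_l}$. ∎

Put $w(z)=J(z)^{-1}\kappa_0(z)$. Let $Z$ be the set of zeros of $G(z,w(z))$ in $Y$. It is finite and disjoint from $X$. For each $\zeta\in Z$ we have $G(\zeta,\cdot)\not\equiv0$. By density, there is a finitely supported $v^\zeta\in\ell^2$ with $G(\zeta,w(\zeta)+v^\zeta)\ne0$. Let all these supports lie in $\{1,\dots,j_0\}$, and let $e_j$ denote the unit vectors of $\ell^2$.

For $j=1,\dots,j_0$ in turn, apply Lemma 4 to the current $w$, with
$$\Delta=G(\cdot,w),\qquad a=\partial_jG(\cdot,w),\qquad q_\zeta=v_j^\zeta,$$
and replace $w$ by $w+qe_j$. By (9), the new value of $G(\cdot,w)$ is $\Delta+aq$. No zero is therefore created in $Y\setminus Z$.

After the last step, each $w(\zeta)$ has moved by $v^\zeta$, so no zero remains in $Z$ either. The total change on $X$ is at most $j_0\varepsilon'$. For small $\varepsilon'$, the map $\kappa_1=Jw$ proves Lemma 2. ∎

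## Appendix C. Proof of Lemma 3

Let $\psi(\zeta)=(e^\zeta-1)/\zeta$. This function is entire, and $|\psi(\zeta)|\le2$ for $|\zeta|\le1$. For $v\in\ell^2$ write $v_{>j}=\sum_{i>j}v_ie_i$. Given $(z,w,b)\in\mathbb H\times\ell^2\times\ell^2$, consider the triangular system
$$v_j=b_j\,\gamma_j(w+v_{>j}),\quad j\ge1,\qquad\text{where }\ \gamma_j(w')=G(z,w')\,\psi\big(b_j\,\partial_jG(z,w')\big).\tag{11}$$
We claim that it has a unique solution $v\in\ell^2$, holomorphic in $(z,w,b)$.

*Existence.* Fix $(z^0,w^0,b^0)$. Choose $r,L>0$ such that $|G|\le L$ and $\|\partial_wG\|\le L$ on $\{|z-z^0|<r,\ \|w'-w^0\|<3r\}$. Put $\eta=\min\{1/L,\ r/(4L)\}$. Choose $j_1$ with $\|b^0_{>j_1}\|<\eta$, and restrict the parameters to the neighbourhood
$$|z-z^0|<r,\qquad\|w-w^0\|<r,\qquad\|b_{>j_1}\|<\eta .$$

For $j>j_1$ we have $|\gamma_j|\le2L$ on the ball of radius $3r$ about $w^0$. By the Cauchy estimate, $\gamma_j$ is $(2L/r)$-Lipschitz on the ball of radius $2r$. The equations (11) with $j>j_1$ thus define a map of the ball $\|v_{>j_1}\|\le r$ into the ball of radius $2L\eta\le r/2$, with Lipschitz constant at most $2L\eta/r\le1/2$.

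This map is holomorphic in all variables, since it is bounded and has holomorphic coordinates. Its fixed point is a uniform limit of iterates, and so is holomorphic in the parameters. The coordinates $v_{j_1},\dots,v_1$ are then obtained successively from (11), and are holomorphic as well.

*Uniqueness.* Given two solutions for the same parameters, take $j_1$ so large that both tails lie in the ball above. The tails then coincide, and (11) gives equality of the remaining coordinates. The local solutions therefore form one holomorphic map $v(z,w,b)$.

*No zeros.* By (9) and (11),
$$G(z,w+v_{>j-1})=G(z,w+v_{>j})\,\exp\big(b_j\,\partial_jG(z,w+v_{>j})\big).$$
If $G(z,w)\ne0$, then $G(z,w+v_{>j})\ne0$ for large $j$, by continuity. Descending in $j$ gives $G(z,w+v)\ne0$.

*First-order term.* For small $b$ we may take $j_1=0$. Then $\|v\|\le2L\|b\|$, and $\gamma_j(w+v_{>j})=G(z,w)+O(\|b\|)$ uniformly in $j$. Hence $v=G(z,w)b+O(\|b\|^2)$. The lemma follows with
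$$E(z,\kappa,\beta)=J(z)\,v\Big(z,\ J(z)^{-1}\kappa,\ \frac{J(z)^{-1}\beta}{F(z,\kappa)}\Big)-\beta .\qquad∎$$

## Appendix D. Proof of Theorem 3

Take $\nu_+=\omega$ and $\nu_-=\omega/2$. For each eigenvalue $\mu$ of $M$, fix $s_\mu$ with $e^{s_\mu T}=\mu$. When $\mu$ is real, take $\operatorname{Im}s_\mu=\nu_\pm$ according to its sign. Let $\Sigma_\pm$ be the sets of $\sigma$ in Assumption 1(ii). They are compact because $d_\iota(0)=1$, and they do not depend on $(B,C)$. With these choices, (5) shows that the inequalities in Assumption 1 define an open set. We prove that it is dense.

*Step 1: the choice of $C$.* Let $v_\mu,w_\mu$ be right and left eigenvectors of $M$. At $z=1/\mu$ the matrix $I-zM$ has rank $n-1$, so its adjugate is $c_\mu v_\mu w_\mu$ with $c_\mu\ne0$. At this $z$, formula (5) reads
$$N(s',s)=\frac{c_\mu}T\Big(\int_0^Te^{-s't}C\Phi v_\mu\,dt\Big)\Big(\int_0^Tw_\mu\Phi^{-1}B\,e^{st}dt\Big).\tag{12}$$

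For $s'=s_\mu$, the first integral is a nonzero real-linear function of the admissible $C$. This is clear in the forced case. In the autonomous case, its vanishing would make $e^{-s_\mu t}\Phi(t)v_\mu$ a constant multiple of $\dot x^*(t)$. Evaluation at $t=0$ would give $\mu=1$, and then $e^{-i\omega t}$ would be constant.

After a small perturbation of $C$, these integrals are therefore nonzero for all $\mu$. Fix this $C$. In particular, $C\not\equiv0$. By (12), Assumption 1(i) now holds for an open dense set of $B$.

*Step 2: surjectivity in $B$.* Let $\nu=\nu_\pm$, $\sigma\in\mathbb R$, $s=\sigma+i\nu$ and $z=e^{-sT}$. We claim that the real-linear map $B\mapsto N(s,\bar s)$ is onto $\mathbb C$. By (5),
$$N(s,\bar s)=\frac1T\int_0^T\eta(t)B(t)e^{\bar st}dt,$$
where the row vector $\eta$ is
$$\eta(t)=\Big[d(z)\int_t^Te^{-sr}C\Phi\,dr+z\Big(\int_0^Te^{-sr}C\Phi\,dr\Big)\operatorname{adj}(I-zM)M\Big]\Phi(t)^{-1}.$$
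It satisfies $\dot\eta=-\eta A-d(z)e^{-st}C$.

If the map is not onto, there is a real $\theta_0$ such that $\rho(t)=e^{-i\theta_0}e^{\bar st}\eta(t)$ is real on $[0,T]$. Put $\theta=2\nu t+\theta_0$. The imaginary and real parts of the equation for $\rho$ are
$$\nu\rho=d(z)\,C\sin\theta,\qquad\dot\rho=\rho(\sigma I-A)-d(z)\,C\cos\theta .$$

If $d(z)=0$, the first equation gives $\eta\equiv0$. But by Step 1, $\eta$ is then a nonzero multiple of $w_\mu\Phi^{-1}$, a contradiction.

If $d(z)\ne0$, then wherever $\sin\theta\neq0$ we have
$$\dot\rho=\rho(\sigma I-A)-\nu\rho\cot\theta .$$
On each maximal interval where $\sin\theta\neq0$, the function $\tilde\rho=|\sin\theta|^{1/2}\rho$ therefore solves $\dot{\tilde\rho}=\tilde\rho(\sigma I-A)$. Since $2\nu T\ge2\pi$, each such interval has an endpoint at which $\sin\theta=0$, and $\tilde\rho$ tends to zero there. Hence $\rho\equiv0$, and so $C\equiv0$. This contradiction proves the claim.

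*Step 3: the choice of $B$.* By compactness, there is a finite-dimensional space $\mathcal E$ of smooth periodic perturbations on which the map of Step 2 is onto for all $\sigma$ near $\Sigma_\pm$. Consider the pairs $(\sigma,b)$, with $\sigma$ near $\Sigma_\pm$ and $b\in\mathcal E$, at which $N(s,\bar s)$ vanishes for $B+b$. They form a smooth manifold of dimension $\dim\mathcal E-1$, whose projection to $\mathcal E$ has measure zero. Thus Assumption 1(ii) holds for $B+b$, for almost every $b$. This proves density. The residual statement follows by intersecting over integer $R$.

*Step 4: realization.* In the forced case, a change $(b,c)$ of $(B,C)$ is produced by adding $b(t)u$ to $f$ and $c(t)x$ to $h$, cut off away from the orbit.

In the autonomous case, let $\theta(x)\in\mathbb R/T\mathbb Z$ be the phase given by a tubular neighbourhood of the orbit. Put $h_0(\theta)=\int_0^\theta c\,\dot x^*dt$, which is periodic by admissibility. Add $b(\theta(x))u$ to $f$, and add
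$$h_0(\theta(x))+c(\theta(x))\big(x-x^*(\theta(x))\big)$$
to $h$, each multiplied by a fixed cutoff equal to one near the orbit. The differential of the last expression at $x^*(t)$ is $c(t)$. Both changes depend linearly and continuously on $(b,c)$. ∎
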